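\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\nn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bN}{\mathbf N}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
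\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\dGt}{\operatorname{div}_\Gamma^{\top}}
\newcommand{\ns}{\nabla^{\mathrm s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Classification of viscous bubble resonances]{Resonances of bubbles in a viscous fluid with surface tension: a classification without non-resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the high-contrast asymptotics of the resonances of finitely many smooth gas bubbles in a viscous compressible fluid with surface tension. Ammari, Fu, Jing and Li found the low-frequency resonances to leading order under a non-resonance condition, and treated the higher-order modes formally. We remove that condition from the physical problem and describe all resonances of bounded frequency outside an arbitrarily thin sector around the branch cut. They form three families: Minnaert-type and capillary-viscous modes, interior acoustic modes, and perturbed exterior scattering poles. For the first family we improve the known error bounds and compute the radiation correction. For the second we prove the formally predicted expansion, uniformly as the viscosity vanishes, and determine the exact order of the damping. The main tool is an exact formula for the hydrodynamic Neumann-to-Dirichlet operator.
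\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A micro-bubble used as an ultrasound contrast agent is detected through its resonances, so one needs to know where they lie and how strongly they are damped. At the micron scale, viscosity and surface tension change the Minnaert frequency at leading order \cite{Kh}. They also govern the shape oscillations, whose dispersion relation for a sphere goes back to \cite{MS,Pr}.

For an inviscid fluid without surface tension, the limit of small density ratio $\delta$ is well understood. The Minnaert resonance of a bubble of general shape was derived in \cite{AFGLZ}. Capacitance matrices and radiation corrections for several bubbles are treated in \cite{ADH,FA}. Resonances near nonzero interior Neumann eigenvalues were obtained in \cite{LS1,ALLSU}. With surface tension, a spherical bubble in an inviscid fluid was studied in \cite{SW} and in \cite{LS2}, where Minnaert, Rayleigh--Lamb and Fabry--P\'erot branches are found in one model.

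The closest work is that of Ammari, Fu, Jing and Li \cite{AFJL}, who allow viscosity, surface tension and general shapes. They encode the fluid in a normal Neumann-to-Dirichlet operator $\cN_{k_p,k_s}$, where $k_p$ and $k_s$ are the compressional and shear wavenumbers. They then impose the \emph{non-resonance condition} that
\begin{equation}\label{nonres}
I-k_s^2\gamma\,\cN_{0,k_s}\cH\quad\text{is invertible}.
\end{equation}
Here $\gamma$ measures the surface tension and $\cH$ is the linearized curvature operator. Their main theorem \cite[Theorem 3.12]{AFJL} freezes $(k_p,k_s,\gamma)$ and gives resonances
\begin{equation}\label{old}
k=\pm\sqrt{\delta\zeta}+\cO\big(\sqrt\delta\,(\sqrt\delta+|k_p|)^{1/p}\big),
\end{equation}
where $\zeta\ne0$ is an eigenvalue of a capacitance matrix and $p$ is the size of its largest Jordan block. For the physical problem, in which all parameters depend on the frequency, they locate resonances near a zero of order $m$ of a determinant, with relative error $\cO(\delta^{1/(2m)})$ and again under \eqref{nonres} \cite[Corollary 3.13]{AFJL}. Higher-order modes are computed formally, under two further solvability assumptions, and their justification is left open \cite[Section 5]{AFJL}.

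We start from an exact formula (Proposition \ref{p:formula}) that expresses $\cN_{k_p,k_s}$ through the incompressible Stokes problem and the scalar Helmholtz Dirichlet-to-Neumann map. It holds beyond small $k_p$ and gives estimates that are uniform as $k_s\to0$ and as $k_s\to\infty$. This allows us to pass from the Minnaert scale $|k|\asymp\sqrt\delta$ to the acoustic scale $|k|\asymp1$. We obtain the following results.
\begin{itemize}
\item[(a)] In \eqref{old}, $\sqrt\delta+|k_p|$ can be replaced by $\delta+|k_p|$, and the term linear in $k_p$ is explicit (Theorem \ref{t:frozen}). Both orders are attained for a ball.
\item[(b)] For the physical problem, \eqref{nonres} is unnecessary. The relative error is $\cO(\delta^{1/(2p)})$, where $p\le m$ is the order of a pole. This order is attained whenever an explicit radiation coefficient is nonzero (Theorem \ref{t:low}).
\item[(c)] The assumptions of \cite[Section 5]{AFJL} always hold, and the formula predicted there is correct. No relation between viscosity and contrast is needed, and all these modes have damping of exact order $\delta$ (Theorem \ref{t:high}).
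\item[(d)] Outside a thin sector around the branch cut, the only other resonances of bounded frequency are perturbed Dirichlet scattering poles. This gives our main result, the classification in Theorem \ref{t:main}.
\end{itemize}

Several ingredients are classical. We use the Gohberg--Sigal theory \cite{GS}, the factorization of an analytic matrix function through an operator root \cite{Ma}, and the expression of the traction of a gradient by tangential (G\"unter) derivatives; see, e.g., \cite{BXY}. The invertibility statement in Proposition \ref{p:large} is a boundary version of known sectorial estimates for Stokes flow with surface tension \cite{SS}; we prove it directly.

Section \ref{s:setup} fixes the model and the scaling. Section \ref{s:analysis} studies the exterior problem and then proves (a)--(d). Section \ref{s:ball} treats the ball and shows, among other things, that \eqref{nonres} cannot be dropped when the parameters are frozen. Section \ref{s:disc} records the limits of the results. Two auxiliary lemmas are proved in the appendices.

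\section{Problem set-up}\label{s:setup}

\subsection{The transmission problem}

The gas has density $\rho_b$ and bulk modulus $\kappa_b$. The fluid has density $\rho$, bulk modulus $\kappa$, and viscosities $\mu>0$ and $\lambda\ge-2\mu/3$. The surface tension is $\sigma>0$. After division by a length $a$, the gas occupies a smooth bounded open set $D\subset\mathbb R^3$ with components $D_1,\dots,D_N$ and connected exterior $\Omega$. Let $\Gamma=\partial D$, let $\nn$ point into $\Omega$, and let $\cH=-(\Delta_\Gamma+|B|^2)$, where $B$ is the second fundamental form. For the time dependence $\mathrm e^{\ii\omega t}$, set
\[
\delta=\frac{\rho_b}{\rho},\quad \tau^2=\frac{\rho_b\kappa}{\rho\kappa_b},\quad k=\omega a\sqrt{\frac\rho\kappa},\quad \gamma=\frac{\sigma}{\rho\omega^2a^3},\quad k_s^2=\frac{\rho a^2\omega}{\ii\mu},\quad k_p^2=\frac{\rho a^2\omega^2}{\kappa+\ii\omega(\lambda+2\mu)} .
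\]
We use the model of \cite[Section 2]{AFJL} and write the interior pressure as $k^2u$. It consists of the exterior system
\begin{equation}\label{ext}
\nabla\cdot(2\ns\vv-q\mathbf I)+k_s^2\vv=0,\qquad \nabla\cdot\vv=\frac{k_p^2}{2k_p^2-k_s^2}\,q\qquad\text{in }\Omega,
\end{equation}
where $\ns$ is the symmetric gradient, together with
\begin{equation}\label{trans}
\left\{\begin{aligned}
&(\Delta+\tau^2k^2)u=0&&\text{in }D,\\
&\vv\cdot\nn=\partial_\nn u=:\eta&&\text{on }\Gamma,\\
&(2\ns\vv-q\mathbf I)\nn=g\nn,\qquad g:=k_s^2(\gamma\cH\eta-\delta u)&&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
We call $(2\ns\vv-q\mathbf I)\nn$ the \emph{traction} of $(q,\vv)$.

\subsection{The frequency variable and the Minnaert-type regime}

Introduce the frequency-independent numbers
\[
\eps=\frac{\mu}{a\sqrt{\rho\kappa}},\qquad \alpha=\frac{\sigma\rho a}{\mu^2},\qquad \beta=\frac{\kappa_b\rho a^2}{\mu^2},\qquad \nu=2+\frac\lambda\mu\ge\frac43,
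\]
and the variable $s=\ii\omega\rho a^2/\mu$. Then $\delta=\beta\tau^2\eps^2$ and
\begin{equation}\label{phys}
k=-\ii\eps s,\qquad k_s=\ii\sqrt s,\qquad k_p=-\frac{k}{\sqrt{1+\nu\eps^2s}},\qquad k_s^2\gamma=\frac\alpha s .
\end{equation}
We take principal square roots on $\Sigma=\C\setminus(-\infty,0]$. This continues the choice $\Im k_p,\Im k_s>0$ made for $\omega>0$, and it covers every $\omega$ with $\Re\omega\neq0$. For $0<\theta<\pi/2$, let $\Sigma_\theta=\{s\ne0:|\arg s|\le\pi-\theta\}$.

The \emph{physical problem} is \eqref{ext}--\eqref{trans} subject to \eqref{phys}. In the \emph{frozen problem}, $(k_p,k_s,\gamma)$ do not depend on $k$. Throughout, $D,\tau,\alpha,\nu,\theta$ are fixed and constants may depend on them. The \emph{Minnaert-type regime} is $\eps\to0$ with $\beta$ fixed. In this regime $|k_s|\asymp|\gamma|\asymp1$ when $|k|\asymp\sqrt\delta$, as in \cite{AFJL}.

\subsection{Outgoing solutions and resonances}

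A solution of $(\Delta+z^2)\Phi=0$ near infinity is \emph{outgoing at} $z\ne0$ if its spherical expansion contains only the Hankel functions $h_\ell^{(1)}(z|x|)$. It is outgoing at $0$ if it is $\cO(|x|^{-1})$. For $\Im z>0$, being outgoing is equivalent to square integrability near infinity, and it implies exponential decay.

A solution $(q,\vv)\in L^2_{\rm loc}(\overline\Omega)\times H^1_{\rm loc}(\overline\Omega)$ of \eqref{ext} is outgoing if $q$ is outgoing at $k_p$ and the \emph{shear part} $\vv-(k_s^2-2k_p^2)^{-1}\nabla q$ is outgoing at $k_s$. A value of $k\neq0$, or of $s$, is a \emph{resonance} if \eqref{ext}--\eqref{trans} has a nonzero solution with $u\in H^1(D)$ and $(q,\vv)$ outgoing. The traction then lies in $H^{-1/2}(\Gamma)$, so $\eta\in H^{3/2}(\Gamma)$ by the ellipticity of $\cH$. By complex conjugation, the physical resonances are symmetric under $k\mapsto-\bar k$.

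We write $H^r$ for scalar or vector Sobolev spaces on $\Gamma$, with norms $\|\cdot\|_r$ and operator norms $\|\cdot\|_{r\to r'}$. For fields on $\Omega$, $\|\cdot\|$ is the $L^2(\Omega)$ norm. The pairing $\la\cdot,\cdot\ra$ on $\Gamma$ is bilinear, transposes and symmetry refer to it, and $(f\otimes f')g=\la g,f'\ra f$.

\section{Analysis of the resonances}\label{s:analysis}

\subsection{An exact formula for the Neumann-to-Dirichlet operator}

Let $\cR$ be the set of scattering poles of the Dirichlet Laplacian in $\Omega$, and let $S^z$ be the single-layer potential with kernel $-\mathrm e^{\ii z|x|}/(4\pi|x|)$. The set $\cR$ is closed and discrete. It consists of the points of $\{\Im z<0\}$ at which $S^z:H^{-3/2}\to H^{-1/2}$, a Fredholm operator of index zero, is not invertible \cite[Chapter 9, \S7]{Ta}. For $z\notin\cR$ and $\phi\in H^{-1/2}$, let $E_z\phi\in L^2_{\rm loc}(\overline\Omega)$ be the outgoing Helmholtz solution with trace $\phi$. Put
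\[
\Lambda_z=\partial_\nn E_z,\qquad W(z)=\Lambda_z-\Lambda_0 .
\]
For the incompressible problem we use
\[
V=\{\vv\in H^1(\Omega;\C^3):\nabla\cdot\vv=0\},\qquad a_s(\vv,\ww)=\int_\Omega(2\ns\vv:\ns\ww+s\,\vv\cdot\ww)\,dx .
\]
The following standard facts are proved in Appendix \ref{a:facts}.

\begin{lemma}\label{l:facts}
\begin{itemize}
\item[(a)] For $\vv\in H^1(\Omega;\C^3)$, we have $\|\vv\|_{1/2}+\|\nabla\vv\|\le C\|\ns\vv-\frac13(\nabla\cdot\vv)\mathbf I\|$.
\item[(b)] The trace map $V\to H^{1/2}$ has a bounded right inverse. For $s\in\Sigma$, $(k_p,k_s)=(0,\ii\sqrt s)$ and $\bm\psi\in H^{-1/2}$, there is exactly one outgoing solution of \eqref{ext} with traction $\bm\psi$. Its velocity is the unique $\vv\in V$ with $a_s(\vv,\ww)=-\la\bm\psi,\ww\ra$ for all $\ww\in V$.
\item[(c)] $W(z):H^{-1/2}\to H^{1/2}$ is symmetric and holomorphic on $\C\setminus\cR$, and $W'(0)=\frac{\ii}{4\pi}\Lambda_01\otimes\Lambda_01$.
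\item[(d)] For $\Im z<0$, every Helmholtz solution $\Phi\in L^2_{\rm loc}(\overline\Omega)$ outgoing at $z$ equals $S^z[\varphi]$ for a unique $\varphi\in H^{-3/2}$. The map $\varphi\mapsto\partial_\nn(\Phi-E_0(\Phi|_\Gamma))$ is bounded into $H^{1/2}$ and holomorphic in $z$.
\end{itemize}
\end{lemma}

In the setting of (b), put $\bN(s)\bm\psi=\vv|_\Gamma$ and $\cN_0(s)g=\nn\cdot\bN(s)(g\nn)$. Both operators are symmetric and holomorphic on $\Sigma$.

\begin{lemma}\label{l:est}
Uniformly for $s\in\Sigma_\theta$,
\begin{gather}
\|\bN\|_{-1/2\to1/2}\le C,\qquad |\la\cN_0g,\bar g\ra|\ge c(1+|s|)^{-1}\|g\|_{-1/2}^2,\label{e1}\\
|s|^{1/2}\|\bN(f\nn)\|_{1/2}+|s|\,\|\cN_0f\|_{-1/2}\le C\|f\|_{1/2},\label{e2}\\
\|\bN(f\nn)\|_{1/2}+\|(s\cN_0-\Lambda_0)f\|_{-3/2}\le C|s|^{-1}\|f\|_{3/2}.\label{e3}
\end{gather}
In particular, $\cN_0:H^{-1/2}\to H^{1/2}$ is an isomorphism.
\end{lemma}

\begin{proof}
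For $x,y\geq0$ we have $|x+sy|\ge\sin(\theta/2)(x+|s|y)$. Lemma \ref{l:facts}(a) therefore gives
\begin{equation}\label{coer}
|a_s(\vv,\bar\vv)|\ge c\big(\|\vv\|_{1/2}^2+\|\nabla\vv\|^2+|s|\,\|\vv\|^2\big),\qquad \vv\in V,
\end{equation}
and the bound on $\bN$ follows. If $\vv$ has traction $g\nn$, then $|\la\cN_0g,\bar g\ra|=|a_s(\vv,\bar\vv)|$. Testing with the right inverse of the trace gives $\|g\|_{-1/2}\le C(\|\nabla\vv\|+|s|\|\vv\|)$. This proves \eqref{e1}, and the Lax--Milgram lemma gives the last assertion.

Divergence-free fields satisfy $\|\vv\cdot\nn\|_{-1/2}\le C\|\vv\|$. For the traction $f\nn$, the left side of \eqref{coer} is thus at most $C\|f\|_{1/2}\|\vv\|$. Hence $\|\vv\|\le C|s|^{-1}\|f\|_{1/2}$, and \eqref{e2} follows.

The pair $(-sE_0f,\nabla E_0f)$ is an outgoing incompressible solution with traction $sf\nn+\mathbf r$, where $\mathbf r=2(\nabla^2E_0f)\nn$. The tensor $\nabla^2E_0f$ is divergence free, so $\|\mathbf r\|_{-1/2}\le C\|f\|_{3/2}$. The identity $s\bN(f\nn)=\nabla E_0f|_\Gamma-\bN\mathbf r$ bounds the first term in \eqref{e3}. It also gives $\la(s\cN_0-\Lambda_0)f,f'\ra=-\la\mathbf r,\bN(f'\nn)\ra$, which bounds the second.
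\end{proof}

Let $\dG\vv=\nabla\cdot\vv-\nn\cdot\partial_\nn\vv$ be the tangential divergence. It depends only on $\vv|_\Gamma$, maps $H^{1/2}$ to $H^{-1/2}$, and has transpose $\dGt h=-\nabla_\Gamma h+h(\dG\nn)\nn$. Define
\[
\bJ\bm\psi=\nn\cdot\bm\psi+2\dG\bN\bm\psi,\qquad Jg=\bJ(g\nn),\qquad Y=2\bJ\dGt .
\]
By \eqref{e1}, the maps $J:H^{-1/2}\to H^{-1/2}$ and $Y:H^{1/2}\to H^{-1/2}$ are bounded uniformly on $\Sigma_\theta$. The operator $Y=2(\dG\nn)+4\dG\bN\dGt$ is symmetric. The incompressible solution with traction $\bm\psi$ satisfies
\begin{equation}\label{ptrace}
q|_\Gamma=-\bJ\bm\psi .
\end{equation}
For smooth $\bm\psi$, this is the normal component of the traction condition. The general case follows by density, since harmonic functions in $L^2_{\rm loc}(\overline\Omega)$ have traces in $H^{-1/2}$ that depend continuously on them.

\begin{proposition}\label{p:formula}
Let $s\in\Sigma$, $k_s=\ii\sqrt s$ and $k_p=z\in\C$, with $2z^2\ne k_s^2$.
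\begin{itemize}
\item[(a)] Assign to an outgoing solution of \eqref{ext} its traction $\bt$ and the function $\Phi=q/(k_s^2-2z^2)$. This is a bijection onto the pairs formed by $\bt\in H^{-1/2}$ and a Helmholtz solution $\Phi\in L^2_{\rm loc}(\overline\Omega)$, outgoing at $z$, such that
\begin{equation}\label{compat}
s\phi=\bJ\bt+Yh,\qquad\text{where }\phi=\Phi|_\Gamma,\quad h=\partial_\nn(\Phi-E_0\phi).
\end{equation}
Moreover, $\vv|_\Gamma=\bN\bt+\bJ^\top h$.
\item[(b)] Let $z\notin\cR$. Every $\bt\in H^{-1/2}$ is the traction of a unique outgoing solution if and only if $s-YW(z)$ is invertible on $H^{-1/2}$. In that case the operator $\cN=\cN_{k_p,k_s}$, which sends $g$ to the normal velocity for $\bt=g\nn$, is symmetric and
\begin{equation}\label{formula}
\cN=\cN_0+J^\top W(z)\big(s-YW(z)\big)^{-1}J .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\chi\in H^2_{\rm loc}(\overline\Omega)$ vanish on $\Gamma$, and put $h=\partial_\nn\chi$. The tensor $\nabla^2\chi-\Delta\chi\,\mathbf I$ is divergence free, so the pair
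\begin{equation}\label{gauge}
(k_s^2\chi+2\Delta\chi,\ \nabla\chi)
\end{equation}
solves the first equation of \eqref{ext}. Its velocity on $\Gamma$ is $h\nn$, and its traction is
\[
2(\nabla^2\chi-\Delta\chi\,\mathbf I)\nn=2\nabla_\Gamma h-2\dG(h\nn)\,\nn=-2\dGt h .
\]
For smooth $\chi$, this follows by differentiating $\nabla\chi=h\nn$ along $\Gamma$. It extends to general $\chi$ by density.

Let $(q,\vv)$ be an outgoing solution. Then $\nabla\cdot\vv=-z^2\Phi$, and the divergence of the first equation gives $(\Delta+z^2)\Phi=0$. The function $\chi=\Phi-E_0\phi$ has zero trace and $\Delta\chi=-z^2\Phi$, so $\chi\in H^2_{\rm loc}(\overline\Omega)$. Subtracting \eqref{gauge} from $(q,\vv)$ leaves $(-sE_0\phi,\vv-\nabla\chi)$. This pair is divergence free and has the same shear part $\vv-\nabla\Phi$. It is therefore the outgoing incompressible solution with traction $\bm\psi=\bt+2\dGt h$. Now \eqref{ptrace} gives \eqref{compat}, and $\vv|_\Gamma=\bN\bm\psi+h\nn=\bN\bt+\bJ^\top h$.

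Conversely, assume \eqref{compat}. By \eqref{ptrace}, the incompressible solution with traction $\bt+2\dGt h$ has pressure $-sE_0\phi$. Adding \eqref{gauge} with $\chi=\Phi-E_0\phi$ reverses the construction. This proves (a).

For $z\notin\cR$, the outgoing solutions are thus parametrized by $\bm\psi\in H^{-1/2}$, through $\phi=s^{-1}\bJ\bm\psi$ and $h=W\phi$. Their tractions are $\bt=(I-X\bJ)\bm\psi$, where $X=2s^{-1}\dGt W$. The operator $I-X\bJ$ is invertible exactly when $I-\bJ X=I-s^{-1}YW$ is. Solving \eqref{compat} for $\phi$ gives \eqref{formula}, whose right side is symmetric.
\end{proof}

To include the case $\Im k_s\le0$ we use \cite[Lemma 3.3, Corollary 3.5 and its proof]{AFJL}. There is a closed discrete subset $\mathcal E$ of $\C^*=\C\setminus\{0\}$, disjoint from the upper half-plane, such that $\cN_{k_p,k_s}:H^r\to H^{r+1}$ is defined and holomorphic near $\{0\}\times(\C^*\setminus\mathcal E)$. It is a pseudodifferential operator whose principal symbol is a nonzero constant times that of $(I-\Delta_\Gamma)^{-1/2}$. Our results on $\Sigma$ do not depend on this.

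\begin{corollary}\label{c:first}
For $k_s\in\C^*\setminus\mathcal E$,
\begin{equation}\label{first}
\partial_{k_p}\cN_{k_p,k_s}\big|_{k_p=0}=-\frac{\ii k_s^2}{4\pi}\,\cN_{0,k_s}1\otimes\cN_{0,k_s}1 .
\end{equation}
\end{corollary}

\begin{proof}
By analytic continuation we may assume $\Im k_s>0$. The incompressible solution with traction $g\nn$ differs from $s^{-1}\nabla E_0Jg$ by its exponentially decaying shear part. Comparing fluxes through a large sphere gives $\la\cN_0g,1\ra=s^{-1}\la Jg,\Lambda_01\ra$. Hence $J^\top\Lambda_01=s\cN_01$. By \eqref{formula}, the derivative is $s^{-1}J^\top W'(0)J$, and Lemma \ref{l:facts}(c) gives \eqref{first}.
\end{proof}

Whenever they are defined, we write
\[
\cB=I-k_s^2\gamma\cN\cH:H^{3/2}\to H^{1/2},\qquad \cQ=k_s^2\cB^{-1}\cN,
\]
and we add the subscript $0$ when $k_p=0$. The next result controls the inviscid limit.

\begin{proposition}\label{p:large}
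Let $Z\subset\C\setminus\cR$ be compact. There is $R_0$ such that, for $k_p=z\in Z$, $s\in\Sigma_\theta$ with $|s|\ge R_0$, and $k_s,\gamma$ as in \eqref{phys}, the operators $s-YW(z)$ and $\cB$ are invertible. Moreover,
\begin{gather}
\|\eta\|_{1/2}+|s|^{-1}\|\eta\|_{3/2}\le C\|\cB\eta\|_{1/2},\label{Binv}\\
\|\cQ\|_{1/2\to-1/2}\le C,\qquad \|\cQ+\Lambda_z\|_{3/2\to-3/2}\le C|s|^{-1}.\label{Qest}
\end{gather}
\end{proposition}

\begin{proof}
Since $YW$ is uniformly bounded, $s-YW$ is invertible for large $|s|$, and
\begin{equation}\label{Ndiff}
s(\cN-\cN_0)=J^\top WJ+\cO(|s|^{-1})=\cO(1)\qquad\text{in }\mathcal L(H^{-1/2},H^{1/2}).
\end{equation}

We first replace $\cN$ by the fixed operator $\cN_0(1)$. The operator $\cD_1=-\cN_0(1)^{-1}$ is Hermitian and coercive on $H^{1/2}$. Since $1/s\in\Sigma_\theta$, for large $|s|$ we have
\[
|\la(\cD_1+\alpha s^{-1}\cH)\eta,\bar\eta\ra|\ge c\big(\|\eta\|_{1/2}^2+|s|^{-1}\|\nabla_\Gamma\eta\|_0^2\big),\qquad\eta\in H^1 .
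\]
So $(\cD_1+\alpha s^{-1}\cH)\eta=\cD_1f$ has a unique solution, and $\|\eta\|_{1/2}\le C\|f\|_{1/2}$. Ellipticity of $\cH$ then gives $|s|^{-1}\|\eta\|_{3/2}\le C\|f\|_{1/2}$. Thus $I-\alpha s^{-1}\cN_0(1)\cH$ is invertible and satisfies \eqref{Binv}.

Next let $\vv,\vv_1\in V$ have traction $g\nn$ for the parameters $s$ and $1$. Then $a_s(\vv-\vv_1,\ww)=(1-s)\int_\Omega\vv_1\cdot\ww$ for $\ww\in V$, and \eqref{coer} gives $\|\vv-\vv_1\|_{1/2}\le C|s|^{1/2}\|\vv_1\|$. To bound $\|\vv_1\|$, let $\mathbf y\in V$ solve $a_1(\mathbf y,\ww)=\int_\Omega\bar\vv_1\cdot\ww$ for all $\ww\in V$. Boundary $H^2$ regularity for the Stokes traction problem \cite{ADN} gives $\|\mathbf y\|_{3/2}\le C\|\vv_1\|$. Since $\|\vv_1\|^2=-\la g,\mathbf y\cdot\nn\ra$, we get $\|\vv_1\|\le C\|g\|_{-3/2}$. Hence $\|\cN_0(s)-\cN_0(1)\|_{-3/2\to1/2}\le C|s|^{1/2}$. With \eqref{Ndiff}, this yields
\[
\|s^{-1}(\cN-\cN_0(1))\cH\eta\|_{1/2}\le C|s|^{-1/2}\big(\|\eta\|_{1/2}+|s|^{-1}\|\eta\|_{3/2}\big).
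\]
A Neumann series now shows that $\cB$ is invertible and satisfies \eqref{Binv}.

By \eqref{e3}, $\|J-I\|_{3/2\to-1/2}\le C|s|^{-1}$. Together with \eqref{e2}, \eqref{e3} and \eqref{Ndiff}, this gives
\[
\|\cN\|_{1/2\to1/2}^2+\|\cN\|_{1/2\to-1/2}+\|\cN\|_{3/2\to1/2}+\|s\cN-\Lambda_z\|_{3/2\to-3/2}\le C|s|^{-1}.
\]
Finally, $\cQ+s\cN=\alpha s^{-1}\cN\cH\cQ$. The symmetry of $\cN$ and \eqref{Binv} imply
\[
|\la(\cQ+s\cN)f,f'\ra|=\alpha|s|^{-1}|\la\cH\cQ f,\cN f'\ra|\le C|s|\,\|\cN f\|_{1/2}\|\cN f'\|_{1/2}.
\]
Taking $f,f'$ in $H^{1/2}$, and then in $H^{3/2}$, proves \eqref{Qest}.
\end{proof}

\subsection{Reduction of the transmission problem}

Let $A:H^1(D)\to H^1(D)'$ be the Neumann realization of $-\Delta$, and let $T:H^1(D)\to H^{1/2}$ be the trace. By Proposition \ref{p:formula}, for $k_p\notin\cR$ the problem \eqref{ext}--\eqref{trans} is equivalent to
\begin{equation}\label{system}
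(A-\tau^2k^2)u=T^\top\eta,\qquad \eta=\cN_0g+J^\top h,\qquad s\phi=Jg+Yh .
\end{equation}
The unknowns are $(u,\eta,\phi)\in H^1(D)\times H^{3/2}\times H^{-1/2}$, with $h=W(k_p)\phi$ and $g$ as in \eqref{trans}. Near a point of $\cR$, we instead express $\phi$ and $h$ through the density $\varphi$ of Lemma \ref{l:facts}(d).

The \emph{multiplicity} of a resonance is its algebraic multiplicity as a characteristic value of this holomorphic system. It does not change when an unknown is eliminated through an invertible block. When $\cN$ exists, eliminating $\phi$ leaves the first equation and $\eta=\cN g$. The boundary operator of \cite[Proposition 3.7]{AFJL} is $\eta-\cN g$ with $u$ written as a single-layer potential. So for small $k\ne0$ our resonances and multiplicities agree with those of \cite{AFJL}, and we use these two equations also when $\Im k_s\le0$ and $k_s\notin\mathcal E$. If $\cB$ is invertible as well, then $\eta=-\delta\cQ Tu$, and we are left with
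\begin{equation}\label{robin}
(A-\xi+\delta T^\top\cQ T)u=0,\qquad \xi=\tau^2k^2 .
\end{equation}

We use the generalized Rouch\'e theorem \cite{GS}, combined with a Neumann series, in the following form.
\begin{itemize}
\item[(R)] Suppose that a holomorphic Fredholm family of index zero has an isolated characteristic value $z_0$ of multiplicity $m$, and that its inverse has a pole of order $p$ there. Then $p\le m$. After a holomorphic perturbation of small norm $t$, there are exactly $m$ characteristic values in a fixed small disc around $z_0$, and they equal $z_0+\cO(t^{1/p})$.
\end{itemize}
We call $p$ the \emph{order} of $z_0$. For an eigenvalue of a matrix, it is the size of the largest Jordan block. The next lemma is proved in Appendix \ref{a:red}.

\begin{lemma}\label{l:red}
Let $\xi_0$ be an eigenvalue of $A$, with real orthonormal eigenbasis $u_1,\dots,u_d$. Suppose that $|\xi-\xi_0|\le2r$ contains no other eigenvalue and that $\|\cQ\|_{1/2\to-1/2}\le C_0$. The following hold for small $|\delta|$, with constants that depend on $\cQ$ only through $C_0$.
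\begin{itemize}
\item[(a)] For $|\xi-\xi_0|<2r$, equation \eqref{robin} reduces to a $d\times d$ system with matrix $(\xi-\xi_0)I-\delta\big(\la\cQ u_j,u_i\ra\big)_{ij}+\cO(\delta^2)$.
\item[(b)] If $\cQ$ is holomorphic in $\xi$ on this disc, the characteristic values of \eqref{robin} in $|\xi-\xi_0|<r$ are, with multiplicity, the eigenvalues of a matrix
\[
\xi_0I+\delta\big(\la\cQ(\xi_0)u_j,u_i\ra\big)_{ij}+\cO(\delta^2).
\]
This matrix is holomorphic in $\delta$ and in any parameter on which $\cQ$ depends holomorphically.
\end{itemize}
\end{lemma}

\subsection{Asymptotic analysis of the low-frequency resonances}

Let $e_j=|D_j|^{-1/2}\mathbf 1_{D_j}$ and $\mathsf w=(|D_j|^{1/2})_{j=1}^N$. Under \eqref{nonres}, define
\[
\mathsf C=\tau^{-2}\big(\la\cQ_0e_j,e_i\ra\big)_{i,j=1}^N .
\]
A diagonal change of basis turns $\mathsf C$ into the capacitance matrix of \cite{AFJL}. By ellipticity, \eqref{nonres} does not depend on the Sobolev index. We first sharpen \eqref{old}.

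\begin{theorem}\label{t:frozen}
Fix $\gamma\in\C^*$ and $k_s\in\C^*\setminus\mathcal E$ satisfying \eqref{nonres}. There are $r>0$ and an $N\times N$ matrix function, holomorphic near $(0,0)$,
\begin{equation}\label{Cexp}
\mathsf C(\delta,k_p)=\mathsf C-\frac{\ii\tau^2k_p}{4\pi}\,\mathsf C\mathsf w\mathsf w^\top\mathsf C+\cO(|\delta|+|k_p|^2),
\end{equation}
such that the resonances of the frozen problem in $0<|k|<r$ are, with multiplicity, the nonzero roots of $\det(k^2I-\delta\mathsf C(\delta,k_p))$. In particular, they occur in exact pairs $\pm k$. An eigenvalue $\zeta$ of $\mathsf C$, possibly zero, of multiplicity $m$ and order $p$ gives $2m$ roots with
\[
k^2=\delta\zeta+\cO\big(|\delta|\,(|\delta|+|k_p|)^{1/p}\big).
\]
\end{theorem}

\begin{proof}
The operator $\cQ$ is holomorphic near $k_p=0$ and independent of $\xi$. Lemma \ref{l:red}(b) with $\xi_0=0$ gives the determinant, with $\mathsf C(\delta,k_p)=\tau^{-2}(\la\cQ e_j,e_i\ra)+\cO(\delta)$. Differentiating $\cB\cQ=k_s^2\cN$ in $k_p$ gives $\cB\cQ'=k_s^2\cN'(I+\gamma\cH\cQ)$. Since $k_s^2\cN(I+\gamma\cH\cQ)=\cQ$, formula \eqref{first} yields
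\[
\cQ'|_{k_p=0}=-\frac{\ii}{4\pi}\cQ_0(1\otimes1)\cQ_0 .
\]
As $1=\sum_j\mathsf w_je_j$, this proves \eqref{Cexp}. The last statement follows from (R).
\end{proof}

In the physical problem we do not invert $\cB_0$. Instead, we add the stiffness of the gas to that of the interface. Define
\[
P=\sum_{j=1}^Ne_j\otimes e_j,\qquad \cK=\alpha\cH+\beta P,\qquad L(s)=s-\cN_0(s)\cK:H^{3/2}\to H^{1/2}.
\]
Since $\cN_0$ is an isomorphism and $\cK$ is elliptic and self-adjoint, $L(s)$ is Fredholm of index zero. Moreover, $s^{-1}L=\cB_0-\beta s^{-1}\cN_0P$ is invertible for large $s\in\Sigma_\theta$ by \eqref{Binv}. Hence the characteristic values of $L$ are discrete in $\Sigma$.

For small $\xi=\tau^2k^2\ne0$ we have $T(A-\xi)^{-1}T^\top=-\xi^{-1}P+\cO(1)$. Also, $sg=\alpha\cH\eta+\delta s^2Tu$ and $\delta s^2=-\beta\xi$. Eliminating $u$ from $s(\eta-\cN g)=0$ therefore gives $L_\eps(s)\eta=0$, where
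\begin{equation}\label{Leps}
L_\eps(s)=s-\cN\big(\cK+\cO_{\mathcal L(H^{-1/2},H^{1/2})}(\eps^2|s|^2)\big),\qquad \|\cN-\cN_0\|_{-1/2\to1/2}\le C\eps .
\end{equation}
For fixed $\beta$, this holds uniformly on bounded subsets of $\Sigma_\theta$. The existence of $\cN$ and the last bound follow from \eqref{formula}, because $s^{-1}W(k_p)=\cO(|k_p/s|)=\cO(\eps)$.

\begin{theorem}\label{t:low}
Fix $\beta>0$. Let $s_0\in\Sigma$ be any characteristic value of $L$, with multiplicity $m$ and order $p$, and put
\[
b=-\frac{s_0^3}{4\pi}\lim_{s\to s_0}(s-s_0)^p\la L(s)^{-1}\cN_0(s)1,1\ra .
\]
For small $\eps$, the following hold.
\begin{itemize}
\item[(a)] A fixed small disc around $s_0$ contains exactly $m$ physical resonances, counted with multiplicity. They satisfy $s=s_0+\cO(\eps^{1/p})$.
\item[(b)] If $b\ne0$, then for each of the $p$ values of $b^{1/p}$ there is a simple resonance
\[
s=s_0+b^{1/p}\eps^{1/p}+\cO(\eps^{2/p}),
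\]
and the other $m-p$ resonances satisfy $s=s_0+\cO(\eps^{2/p})$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{Leps} and (R).

For (b), put $\Theta=\frac{s^2}{4\pi}(\cN_01)\otimes1$. Since $k_p=\ii\eps s+\cO(\eps^3)$, formula \eqref{first} gives $\cN=(I-\eps\Theta)\cN_0+\cO(\eps^2)$. Hence $(I+\eps\Theta)L_\eps=L+\eps s\Theta+\cO(\eps^2)$. For small $x=s-s_0\neq0$, we obtain
\begin{equation}\label{rankone}
L^{-1}(I+\eps\Theta)L_\eps=I-f\otimes1+\cO(\eps^2|x|^{-p}),\qquad f=-\frac{\eps s^3}{4\pi}L^{-1}\cN_01 .
\end{equation}
Here $f=\eps x^{-p}(f_0+\cO(x))$ with $\la f_0,1\ra=b$. In the variable $y=\eps^{-1/p}x$, the family \eqref{rankone} converges locally uniformly on $\C^*$ to $I-y^{-p}f_0\otimes1$. The characteristic values of the limit are the $p$ simple roots of $y^p=b$. By (R), exactly one resonance lies near each of them.

It remains to locate all the resonances. Set $\Delta(x)=x^p(1-\la f,1\ra)=x^p-\eps b+\cO(\eps x)$. At a resonance, $\Delta(x)=\cO(\eps)$ by (a). If $\Delta(x)\ne0$, the operator
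\[
(I-f\otimes1)^{-1}=I+\frac{f\otimes1}{1-\la f,1\ra}
\]
therefore has norm at most $C\eps/|\Delta(x)|$. Since \eqref{rankone} is not invertible, every resonance with $x\ne0$ satisfies $|x|^p|\Delta(x)|\le C\eps^3$. If $|x|^p\le|b|\eps/2$, then $|\Delta(x)|\ge c\eps$, so $|x|^p\le C\eps^2$. Otherwise $|\Delta(x)|\le C\eps^2$, so $x^p=\eps b\,(1+\cO(\eps^{1/p}))$. This proves (b).
\end{proof}

\begin{remark}\label{r:compare}
The proof applies unchanged on any local branch of $\sqrt s$ with $k_s\notin\mathcal E$. There $L$ is Fredholm of index zero by the form of the symbol of $\cN_0$, and \eqref{first} still holds. Where \eqref{nonres} is satisfied,
\[
L=s\cB_0(I+\beta s^{-2}\cQ_0P),\qquad \det(I+\beta s^{-2}\cQ_0P)=\det(I_N-\delta k^{-2}\mathsf C).
\]
Then $m$ is the order of the zero in \cite[Corollary 3.13]{AFJL}. Since $\eps\asymp\sqrt\delta$, part (a) improves the relative error there from $\delta^{1/(2m)}$ to $\delta^{1/(2p)}$.
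\end{remark}

The operator $\cK$ may have a kernel; for balls it contains the translations. Even so, no resonance approaches $s=0$ within $\Sigma_\theta$.

\begin{lemma}\label{l:zero}
Fix $\beta>0$. There is $r_0>0$ such that $L(s)$ and, for small $\eps$, $L_\eps(s)$ are injective for all $s\in\Sigma_\theta$ with $|s|\le r_0$.
\end{lemma}

\begin{proof}
Let $|s|\le1$. By \eqref{e1} and \eqref{Leps}, $\cN^{-1}$ is uniformly bounded. The equation $L_\eps\eta=0$ thus reads $\cK\eta+s\cD\eta=0$, with $\cD=-\cN_0^{-1}+\cO(\eps)$ in $\mathcal L(H^{1/2},H^{-1/2})$. By \eqref{e1}, $|\la\cD\eta,\bar\eta\ra|\ge c\|\eta\|_{1/2}^2$. Write $\eta=\eta_0+\eta_1$, with $\eta_0\in\ker\cK$ and $\eta_1$ orthogonal to this kernel. The equation gives $\|\eta_1\|_{3/2}\le C|s|\|\eta\|_{1/2}$ and $\la\cD\eta,\bar\eta_0\ra=0$. Hence $c\|\eta\|_{1/2}^2\le|\la\cD\eta,\bar\eta_1\ra|\le C|s|\|\eta\|_{1/2}^2$, and $\eta=0$ for small $|s|$. Taking $\eps=0$ covers $L$.
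\end{proof}

For large $\beta$ we can also count the physical Minnaert resonances. Let $c_1,\dots,c_N$ be the eigenvalues of the inviscid capacitance matrix $\mathsf C^{\rm inv}=-\tau^{-2}(\la\Lambda_0e_j,e_i\ra)$, which is real, symmetric and positive definite.

\begin{corollary}\label{c:count}
There are $r,R,\delta_0,\beta_0>0$ such that, for $0<\delta<\delta_0$ and all $\beta\ge\beta_0$, exactly $2N$ physical resonances, counted with multiplicity, satisfy $s\in\Sigma_\theta$ and $R\eps\le|k|\le r$. They are $k=\pm\sqrt{\delta c_j}+\cO(\eps+\delta)$, uniformly in $\beta$.
\end{corollary}

\begin{proof}
By \eqref{Qest} and Lemma \ref{l:red}(a), the problem reduces in this region to the matrix
\[
\delta^{-1}k^2I-\mathsf C^{\rm inv}+\cO(\eps/|k|+|k|+\delta).
\]
For large $R$ and small $r,\delta_0$, the error is less than $\frac12\min_jc_j$, so every resonance has $|k|\asymp\sqrt\delta$. For such $k$ the error is $\cO(\eps/\sqrt\delta+\sqrt\delta)$. This is small, because $\eps/\sqrt\delta=(\tau\sqrt\beta)^{-1}$. Apply (R) in the variable $k/\sqrt\delta$ at the points $\pm\sqrt{c_j}$, which have order one.
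\end{proof}

\subsection{Higher-order acoustic modes}

In this subsection $\eps$ and $\delta$ are independent. We thus cover both a fixed fluid and the Minnaert-type regime, in which $|k_s|\to\infty$ at these frequencies.

\begin{theorem}\label{t:high}
Let $k_0>0$ be such that $\tau^2k_0^2$ is an eigenvalue of $A$, with real orthonormal eigenbasis $u_1,\dots,u_d$. For every $\eps_1>0$ there are $r,\delta_0,c,C>0$ such that the following hold for the physical problem, uniformly in $0<\eps\le\eps_1$ and $0<\delta<\delta_0$.
\begin{itemize}
\item[(a)] On $|k-k_0|<r$, the operator $\cN$ exists, $\cB$ is invertible, and $\cQ$ is holomorphic with $\|\cQ\|_{1/2\to-1/2}\le C$.
\item[(b)] The resonances in this disc are, with multiplicity, the $d$ eigenvalues of a matrix, holomorphic in $\delta$, of the form
\[
k_0I+\frac{\delta}{2\tau^2k_0}\mathsf M(\eps)+\cO(\delta^2),\qquad \mathsf M(\eps)=\big(\la\cQ|_{k=k_0}u_j,u_i\ra\big)_{i,j=1}^d .
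\]
\item[(c)] $\mathsf M(\eps)=-(\la\Lambda_{-k_0}u_j,u_i\ra)+\cO(\eps)$ and $\frac1{2\ii}(\mathsf M-\mathsf M^*)\ge cI$. All $d$ resonances satisfy $c\delta\le\Im k\le C\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
For $k$ near $k_0$ and $\eps\le\eps_0$ small, $s=\ii k/\eps$ is large and lies in $\Sigma_{\pi/4}$, while $k_p=-k+\cO(\eps)$ stays away from $\cR$. Proposition \ref{p:large} gives (a) and the expansion of $\mathsf M(\eps)$ in this range.

Now let $\eps>0$ be arbitrary and $k=k_0$, so that $s=\ii|s|$. Since $\Im k_p,\Im k_s>0$, a solution of \eqref{ext} is outgoing exactly when $\vv\in H^1(\Omega)$. Eliminating $q$, the problem with traction $\bt$ becomes $\tilde a(\vv,\ww)=-\la\bt,\ww\ra$ for all $\ww\in H^1(\Omega;\C^3)$, where
\[
\tilde a(\vv,\ww)=a_s(\vv,\ww)+\Big(\nu-2+\frac1{\eps^2s}\Big)\int_\Omega(\nabla\cdot\vv)(\nabla\cdot\ww)\,dx .
\]
Since $\nu\ge4/3$, Lemma \ref{l:facts}(a) gives
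\[
\Re\tilde a(\vv,\bar\vv)\ge c\big(\|\nabla\vv\|^2+\|\vv\|_{1/2}^2\big),\qquad |s|\|\vv\|^2\le\Im\tilde a(\vv,\bar\vv)+C_\eps\|\nabla\vv\|^2 .
\]
By the Lax--Milgram lemma the traction problem is uniquely solvable, so $s-YW$ is invertible by Proposition \ref{p:formula}(b). As in Lemma \ref{l:est}, $\cN$ is an isomorphism, and $\cD=-\cN^{-1}$ satisfies $\Re\la\cD\eta,\bar\eta\ra\ge c\|\eta\|_{1/2}^2$.

The operator $\cD\cB=\cD+\alpha s^{-1}\cH:H^{3/2}\to H^{-1/2}$ is a compact perturbation of $\alpha s^{-1}\cH$, so it is Fredholm of index zero. It is injective because $s^{-1}\la\cH\eta,\bar\eta\ra$ is purely imaginary. Hence $\cB$ is invertible. Both invertibility properties are open in $(k,\eps)$, so the compactness of $[\eps_0,\eps_1]$ completes the proof of (a).

Part (b) follows from Lemma \ref{l:red}(b), after decreasing $r$, by taking the square root of the matrix found there.

For $\eta=\cQ f$ at $k=k_0$ we have $(\cD+\alpha s^{-1}\cH)\eta=sf$. Pairing with $\bar\eta$ and taking real parts gives
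\[
|s|\,\Im\la\cQ f,\bar f\ra=\Re\la\cD\eta,\bar\eta\ra>0\qquad\text{for }f\ne0 .
\]
In the limit $\eps=0$, Green's formula shows that $\Im\la-\Lambda_{-k_0}f,\bar f\ra$ is $k_0$ times the squared norm of the far field of $E_{-k_0}f$. This is positive by Rellich's lemma. The traces of $u_1,\dots,u_d$ are linearly independent by unique continuation. Thus $\frac1{2\ii}(\mathsf M-\mathsf M^*)$ is positive definite and continuous on $[0,\eps_1]$, and so it is uniformly positive. Testing the matrix in (b) on an eigenvector gives the bounds on $\Im k$.
\end{proof}

The matrix $\mathsf M(\eps)$ is the one obtained formally in \cite[Section 5]{AFJL}. Up to normalization and the time convention, its limit as $\eps\to0$ is the frequency-dependent capacitance matrix of \cite{ALLSU}.

\subsection{Classification of the resonances}

For $z_0\in\cR$, multiplicity and order refer to the family $z\mapsto S^z$.

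\begin{theorem}\label{t:main}
Fix any $\beta>0$ and $k_{\max}>0$, and let $U=\{k:\ii k\in\Sigma_\theta,\ |k|\le k_{\max}\}$. The family $L$ has finitely many characteristic values in $\Sigma_\theta$. Choose $\theta$ and $k_{\max}$ so that no point $s_0$ below lies on $\partial\Sigma_\theta$ and no point $k_0$ or $-z_0$ lies on $\partial U$; this excludes only countably many values. For small $\eps$ and $\delta=\beta\tau^2\eps^2$, the physical resonances in $U$, counted with multiplicity, are exactly the following.
\begin{itemize}
\item[(I)] For each characteristic value $s_0\in\Sigma_\theta$ of $L$, of multiplicity $m$ and order $p$, the $m$ resonances of Theorem \ref{t:low}:
\[
k=-\ii\eps s_0+\cO(\eps^{1+1/p}).
\]
\item[(II)] For each real $k_0\in U$ such that $\tau^2k_0^2$ is a Neumann eigenvalue of multiplicity $d$, the $d$ resonances of Theorem \ref{t:high}, or their reflections if $k_0<0$:
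\[
k=k_0+\cO(\delta),\qquad \Im k\ge c\delta .
\]
\item[(III)] For each $z_0\in\cR$ with $-z_0\in U$, of multiplicity $m$ and order $p$, exactly $m$ resonances
\[
k=-z_0+\cO(\eps^{1/p}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The characteristic values of $L$ in $\Sigma_\theta$ are discrete and bounded. They stay away from $0$ by Lemma \ref{l:zero}, so there are finitely many.

We construct family (III). Let $k$ lie in a small disc around $-z_0$ contained in $U$. There $|s|\asymp\eps^{-1}$, and $(A-\tau^2k^2)^{-1}$ is uniformly bounded because $k$ is not real. Use \eqref{system} with the unknown $\varphi$, so that $\phi=S^{k_p}\varphi$ and $\|h\|_{1/2}\le C\|\varphi\|_{-3/2}$. The first two equations give
\[
\big(\cB_0-\delta s\,\cN_0T(A-\tau^2k^2)^{-1}T^\top\big)\eta=J^\top h .
\]
Since $\delta|s|=\cO(\eps)$, Proposition \ref{p:large} with $Z=\{0\}$ shows that this equation is uniquely solvable. By \eqref{Binv}, $g=\alpha s^{-1}\cH\eta+\delta sTu$ satisfies $\|g\|_{-1/2}\le C\|h\|_{1/2}$. The third equation, divided by $s$, now becomes
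\[
\big(S^{-k}+\cO_{\mathcal L(H^{-3/2},H^{-1/2})}(\eps)\big)\varphi=0 .
\]
By (R), the disc contains exactly the resonances listed in (III).

Let $k\in U$ be a resonance outside these discs. Then $k_p=-k+\cO(\eps)$ lies in a fixed compact set $Z\subset\C\setminus\cR$. Suppose first that $|s|\ge R_0$. By Proposition \ref{p:large}, equation \eqref{robin} has a nonzero solution and $\cQ$ is uniformly bounded. For bounded $\xi$, the norm of $(A-\xi)^{-1}:H^1(D)'\to H^1(D)$ is at most $C/\operatorname{dist}(\xi,\operatorname{spec}A)$. Hence $|\tau^2k^2-\xi_0|\le C_1\delta$ for some eigenvalue $\xi_0$. If $\xi_0>0$, then $k$ belongs to (II) by Theorem \ref{t:high}. If $\xi_0=0$, then $|s|^2\le C_1\beta$.

By Lemma \ref{l:zero}, every remaining resonance therefore lies in the compact set
\[
\{s\in\Sigma_\theta: r_0\le|s|\le\max(R_0,\sqrt{C_1\beta})\}.
\]
On this set $L_\eps\to L$ uniformly by \eqref{Leps}. So the resonance is close to a characteristic value of $L$, and it belongs to (I) by Theorem \ref{t:low}.
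\end{proof}

\begin{remark}
Let $L(s_0)\eta=0$ with $\eta\ne0$, and let $\vv\in V$ be the flow with normal traction and normal velocity $\eta$. Then $s_0a_{s_0}(\vv,\bar\vv)+\la\cK\eta,\bar\eta\ra=0$. If $s_0$ is not real, the imaginary part gives $\Re s_0=-\|\ns\vv\|^2/\|\vv\|^2<0$. So $\Im k$ has exact order $\sqrt\delta$ for these modes in (I), order $\delta$ in (II), and order $1$ in (III). Among them, the higher-order acoustic modes live longest.
\end{remark}

\section{Example: spherical bubble}\label{s:ball}

Let $D$ be the unit ball. The radial outgoing solution $\vv=\nabla(\mathrm e^{\ii k_p|x|}/|x|)$ has $g=\big(k_s^2/(1-\ii k_p)-4\big)\eta$. Since $\cH1=-2$, the small radial resonances solve
\begin{equation}\label{radial}
\big(1-\tau k\cot(\tau k)\big)\Big(\frac1{1-\ii k_p}+2\gamma-\frac4{k_s^2}\Big)=\delta .
\end{equation}
For the frozen problem, $\mathsf C=3\tau^{-2}(1+2\gamma-4k_s^{-2})^{-1}\ne0$, and \eqref{radial} gives
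\[
\frac{k^2}{\delta}=\mathsf C-\frac{\ii\tau^2\mathsf C^2}{3}k_p-\frac{\tau^2\mathsf C^2}{15}\delta+\cO(|\delta|^2+|k_p|^2).
\]
So neither $|\delta|$ nor $|k_p|$ can be raised to a higher power in the last estimate of Theorem \ref{t:frozen}.

For the physical problem, \eqref{radial} becomes
\[
s^2+4s+3\beta-2\alpha=\eps s^3+\cO(\eps^2).
\]
A simple root $s_0\ne0$ of the left side moves by $b\eps+\cO(\eps^2)$, where $b=s_0^3/(2s_0+4)\neq0$. This agrees with Theorem \ref{t:low}. At critical damping, $3\beta-2\alpha=4$, the double root lies on the cut and splits as $s=-2\pm\ii\sqrt{8\eps}+\cO(\eps)$.

\begin{proposition}\label{p:ball}
For the unit ball, the characteristic values of $L$ in $\Sigma$ are the roots of $s^2+4s+3\beta-2\alpha$ that lie in $\Sigma$ and, for each $\ell\ge2$, exactly one conjugate pair of non-real points. Each point of this pair contributes multiplicity $2\ell+1$, has order one, and violates \eqref{nonres}.
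\end{proposition}

\begin{proof}
On spherical harmonics $Y_\ell$ of degree $\ell$, the operator $-\cN_0^{-1}$ acts as a scalar $d_\ell(s)$, and $d_0=s+4$. Since $P1=3$, degree zero gives the quadratic. For $\ell\ge1$, $L$ acts as $s-F_\ell(s)$, where $F_\ell=-\alpha(\ell-1)(\ell+2)/d_\ell$. In particular, degree one contributes nothing.

Let $\ell\geq2$, write $h_\ell=h_\ell^{(1)}$, and put $w=1+2h_{\ell-1}(k_s)/(k_sh_\ell(k_s))$. Set $\Phi=(sw+2\ell(\ell+2))|x|^{-\ell-1}Y_\ell$ and
\[
q=-s\Phi,\qquad \vv=\nabla\Phi+\frac{2(\ell+2)}{h_\ell(k_s)}\nabla\times\nabla\times\big(x\,h_\ell(k_s|x|)Y_\ell\big).
\]
Bessel's equation and $h_\ell'(z)=h_{\ell-1}(z)-(\ell+1)h_\ell(z)/z$ show that the tangential traction vanishes and that
\[
\vv|_\Gamma=-(\ell+1)sw\,Y_\ell\nn+s\big(\ell+2-(\ell+1)w\big)\nabla_\Gamma Y_\ell .
\]
By \eqref{ptrace}, $g=s\Phi-2\dG\vv$. We obtain the classical expression (cf.\ \cite{MS,Pr})
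\[
d_\ell(s)=\frac s{\ell+1}-2(\ell-1)(\ell+2)+\frac{2\ell(\ell+2)^2}{(\ell+1)\,w}.
\]

The number $d_\ell$ is a positive multiple of $a_s(\vv,\bar\vv)$. So $F_\ell$ maps the upper half-plane into itself and is negative on $(0,\infty)$. It is a rational function of $k_s$, and
\[
d_\ell(0)=\frac{2(\ell+2)(2\ell^2+1)}{(\ell+1)(2\ell+1)}>0,\qquad F_\ell(\infty)=0 .
\]
For $s<0$, $k_s$ is real and the Wronskian identity gives $\Im w\ne0$, so $F_\ell(s)$ is not real. Thus $F_\ell$ is a continuous self-map of the compactified closed upper half-plane with no fixed point on the boundary. Brouwer's theorem gives an interior fixed point. By the Schwarz lemma it is unique and $F_\ell'\ne1$ there. The lower half-plane follows by conjugation. Finally, $PY_\ell=0$, so $\cB_0Y_\ell=0$ at these points.
\end{proof}

Thus, already for a ball, \eqref{nonres} excludes infinitely many resonance branches to which Theorem \ref{t:low} applies.

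\begin{remark}
In the frozen problem, \eqref{nonres} cannot be dropped. Take $k_p=0$, $k_s=\ii$ and $\gamma=-5/2$. Then $\cB_0$ acts in degree $\ell$ as $1+\frac52(\ell-1)(\ell+2)/d_\ell(1)$. This vanishes for $\ell=0$ and is at least $1$ otherwise. In degree zero, $\eta=\cN_0g$ forces $u|_\Gamma=0$, so $u=0$ for $|\tau k|<\pi$. On the sum of the other degrees, $\cB_0$ and $A$ are invertible, so \eqref{robin} has only the zero solution for small $k$ and $\delta$. For small $\delta>0$ there is therefore no resonance near $k=0$, although $2N=2$.
\end{remark}

\section{Discussion: the remaining restrictions}\label{s:disc}

Theorem \ref{t:main} holds for every smooth $D$ with connected exterior and all values of $\tau,\alpha,\beta,\nu$. Its sector can be arbitrarily wide. By Proposition \ref{p:ball}, however, family (I) is no longer finite when $\theta=0$. On the cut and beyond it we obtain only the local result of Remark \ref{r:compare}, and the discrete set $\mathcal E$ remains excluded there.

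Our constants are not uniform as $k_{\max}\to\infty$ or as $\alpha\to\infty$. The second limit includes an inviscid fluid with fixed surface tension, whose shape resonances lie extremely close to the real axis \cite{SW}. We have not treated either limit.

\appendix

\section{Proof of Lemma \ref{l:facts}}\label{a:facts}

\noindent\emph{Proof of (a).} Write $\mathbf e(\vv)=\ns\vv-\frac13(\nabla\cdot\vv)\mathbf I$, and let $\Omega_R=\Omega\cap\{|x|<R\}$ with $R$ large. The trace-free Korn inequality \cite{Da} provides a polynomial field $\mathbf c$ with $\mathbf e(\mathbf c)=0$ and $\|\vv-\mathbf c\|_{H^1(\Omega_R)}\le C\|\mathbf e(\vv)\|$. Extend $\vv-\mathbf c$ into $D$ and add $\mathbf c$ back. This gives an extension $\tilde\vv\in H^1(\mathbb R^3)$ with $\|\mathbf e(\tilde\vv)\|_{L^2(\mathbb R^3)}\le C\|\mathbf e(\vv)\|$. On $\mathbb R^3$, integration by parts gives $2\int|\mathbf e(\tilde\vv)|^2=\int(|\nabla\tilde\vv|^2+\frac13|\nabla\cdot\tilde\vv|^2)$. The Sobolev and trace inequalities finish the proof.

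\medskip\noindent\emph{Proof of (b).} To lift a trace, subtract a multiple of $\nabla|x-x_0|^{-1}\in V$, with $x_0\in D$, so that the total flux vanishes. Then take a divergence-free extension to $\Omega_R$ that vanishes on $|x|=R$ \cite[Chapter III]{Ga}.

An outgoing solution has $q=\cO(|x|^{-1})$ and $|\vv|+|\nabla\vv|=\cO(|x|^{-2})$, so $\vv\in V$. Test the equation with $\ww\in V$ times a cutoff at radius $R$. The error is $\cO(R^{-1/2})\|\ww\|$, so $\vv$ satisfies the variational identity. That identity has a unique solution by (a) and the Lax--Milgram lemma, and $\vv$ determines the decaying pressure.

Conversely, let $\vv$ be the variational solution. De Rham's theorem gives a harmonic $q\in L^2_{\rm loc}(\overline\Omega)$ with $\nabla q=\Delta\vv-s\vv\in H^{-1}(\Omega)$. By the mean value property $\nabla q\to0$ at infinity, so we may normalize $q=\cO(|x|^{-1})$. The shear part $\vv+s^{-1}\nabla q$ is annihilated by $\Delta-s$ and is square integrable near infinity. Hence $(q,\vv)$ is outgoing. By the previous paragraph, its traction agrees with $\bm\psi$ on all traces of $V$, and so equals $\bm\psi$.

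\medskip\noindent\emph{Proof of (c).} The continued Dirichlet resolvent $\mathsf R(z)=(-\Delta-z^2)^{-1}$ is holomorphic on $\C\setminus\cR$ as a map from $L^2_{\rm comp}(\overline\Omega)$ to $H^2_{\rm loc}(\overline\Omega)$ \cite[Chapter 9]{Ta}. For a cutoff $\chi_0$ equal to one near $\overline D$,
\[
E_z\phi=\chi_0E_0\phi+\mathsf R(z)(\Delta+z^2)(\chi_0E_0\phi).
\]
So $(E_z-E_0)\phi$ is $H^2$ near $\Gamma$, holomorphically in $z$. This gives the mapping property, and symmetry follows from Green's formula.

Near $z=0$ we have $\Lambda_z=(\frac12I+K^{z,*})(S^z)^{-1}$, where $K^{z,*}$ is the Neumann--Poincar\'e operator. Expanding the kernels gives $K^{z,*}=K^{0,*}+\cO(z^2)$ and $S^z=S^0-\frac{\ii z}{4\pi}1\otimes1+\cO(z^2)$. Since $(S^0)^{-1}1=\Lambda_01$, the formula for $W'(0)$ follows.

\medskip\noindent\emph{Proof of (d).} Since $z^2\notin[0,\infty)$, the function $\Phi$ has a unique Helmholtz extension to $D$ with the same trace. Let $\varphi\in H^{-3/2}$ be the jump of the normal derivative. Then $\Phi-S^z[\varphi]$ is an entire outgoing solution, hence zero. The jump relation also shows that $\varphi$ is unique. Finally, $\chi=\Phi-E_0(\Phi|_\Gamma)$ has zero trace, and $\Delta\chi=-z^2S^z[\varphi]\in L^2_{\rm loc}(\overline\Omega)$. Dirichlet $H^2$ regularity gives the last assertion.

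\section{Proof of Lemma \ref{l:red}}\label{a:red}

Let $\Pi$ be the spectral projection of $A$ at $\xi_0$, and put $x=\xi-\xi_0$. The operator $G=T(A-\xi)^{-1}(I-\Pi)T^\top:H^{-1/2}\to H^{1/2}$ is holomorphic and bounded for $|x|<2r$. For small $|\delta|$, eliminating $(I-\Pi)u$ from \eqref{robin} leaves the matrix $xI-\delta M(x)$, where
\[
M(x)_{ij}=\la\cQ(I+\delta G\cQ)^{-1}u_j,u_i\ra=\la\cQ u_j,u_i\ra+\cO(\delta).
\]
This proves (a).

For (b), expand $M(x)=\sum_{n\ge0}M_nx^n$. Cauchy's estimates give $|M_n|\le C(2r)^{-n}$ in operator norm. For small $|\delta|$, the map $X\mapsto\delta\sum_nM_nX^n$ is a contraction of the ball of matrices with $|X|\le r$. Its fixed point satisfies $X=\delta M_0+\cO(\delta^2)$. It is holomorphic in the parameters, being a uniform limit of iterates. Since $x^nI-X^n=\big(\sum_{j<n}x^{n-1-j}X^j\big)(xI-X)$, we have
\[
xI-\delta M(x)=\Big(I-\delta\sum_{n\ge1}M_n\sum_{j=0}^{n-1}x^{n-1-j}X^j\Big)(xI-X).
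\]
For $|x|\le r$ the first factor is $I+\cO(\delta)$, so it is invertible. The characteristic values $\xi$ are therefore the eigenvalues of $\xi_0I+X$, with their multiplicities.

\end{document}
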